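\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the $L_p$-curvature]
{A short proof of the stability of the $L_p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivaki proved that, for $p\geq1$, a convex body in $\mathbb{R}^n$ with nearly
constant $L_p$-curvature is close to a ball in the relative asymmetry. His
proof rests on a quantitative Urysohn inequality that comes from mass
transportation. We give a half-page proof which uses only the classical
isoperimetric and Blaschke--Santal\'o inequalities, without remainder terms or
equality cases. It also lowers the constant from $Cn^{5/2}$ to $6\sqrt n$.
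We then give short proofs of stronger forms of his four stability theorems for
$-n\leq p<1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$, and let $\mathcal{F}_0^n$ be the class of convex bodies in
$\mathbb{R}^n$ that have a smooth boundary of positive Gauss curvature and
contain the origin in their interior. We denote volume by $V$ and the unit ball
by $B$. We put $\kappa_n=V(B)$, and $\omega_n=n\kappa_n$ is the area of the unit
sphere $S^{n-1}$. The dilate of $K$ with volume $\kappa_n$ is written
$\tilde K$.

A body $K\in\mathcal{F}_0^n$ has support function
$h_K(u)=\max_{x\in K}x\cdot u$ and curvature function
$f_K=\det(\nabla^2h_K+h_K\operatorname{Id})$, where $\nabla$ is the covariant
derivative on $S^{n-1}$. Its $L_p$-curvature is $h_K^{1-p}f_K$. For $p>-n$,
only balls have constant $L_p$-curvature \cite{Fir,Lut,And,BCD}. Ivaki
\cite{Iva22} made this quantitative in terms of the dilation invariant ratio
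\[
\mathcal{R}_p(K)=\frac{\max_{S^{n-1}}h_K^{1-p}f_K}{\min_{S^{n-1}}h_K^{1-p}f_K}.
\]
His principal estimate \cite[Thm.~1.1]{Iva22} concerns the relative asymmetry
\[
\mathcal{A}(\tilde K,B)=\frac1{\kappa_n}\inf_{x\in\mathbb{R}^n}
V\bigl(\tilde K\,\Delta\,(B+x)\bigr).
\]
It is the following theorem, with $Cn^{5/2}$ in place of $6\sqrt n$ and $C$ a
universal constant.

\begin{theorem}\label{main}
If $p\geq1$ and $K\in\mathcal{F}_0^n$, then
\[
\mathcal{A}(\tilde K,B)\leq
6\sqrt n\,\Bigl(\mathcal{R}_p(K)^{\frac1p}-1\Bigr)^{\frac12}.
\]
\end{theorem}

The proof in \cite{Iva22} first bounds the mean width of $\tilde K$. It then
quotes Segal's refinement of Urysohn's inequality \cite{Seg}, which builds on
the mass transportation method of Figalli, Maggi and Pratelli \cite{FMP}. The
difficulty lies in the quoted result. We keep Ivaki's first step and replace
the second by two observations. If $\tilde K$ has nearly minimal mean width and
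its Santal\'o point is the origin, then the Blaschke--Santal\'o inequality shows
that $(1-h_{\tilde K})_+$ has a small mean. This function is exactly what is
added to $h_{\tilde K}$ on passing to $\operatorname{conv}(\tilde K\cup B)$.
Hence the ordinary Urysohn inequality bounds the volume of $\tilde K\cup B$.

The derivation of Urysohn's inequality from the Blaschke--Santal\'o and Jensen
inequalities is classical. The closest precedent for our first observation is
\cite[Sec.~3]{Iva22}, where the Blaschke--Santal\'o inequality is combined with
a stable H\"older inequality to treat $p<0$, with constants depending on the
diameter. Groemer and Schneider \cite{GS} proved the $L^2$-stability of
Urysohn's inequality using spherical harmonics and the inequalities between
quermassintegrals. More recently, Hu and Ivaki \cite{HI} treated $p=0$ without
symmetry by the local Brunn--Minkowski inequality. B\"or\"oczky, Machado and
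Ramos \cite{BMR} obtained stability of the $L_p$-Minkowski problem for general
data and $1\leq p\neq n$ from quantitative Brunn--Minkowski and isoperimetric
inequalities. None of these results is used below.

The other four theorems of \cite{Iva22} also have short proofs. We state them
in a stronger form and with their original numbers. They play no role in the
proof of Theorem~\ref{main}. We write $\delta_2(K,L)$ for the $L^2$-norm of
$h_K-h_L$ with respect to the uniform probability measure on $S^{n-1}$, and
$D(K)$ for the diameter of $K$.

\begin{theorem}\label{even}
If $0\leq p<1$ and $K\in\mathcal{F}_0^n$ is origin-symmetric, then
\[
\delta_2(\tilde K,B)\leq D(\tilde K)\bigl(1-\mathcal{R}_p(K)^{-1}\bigr)^{\frac12},
\qquad
D(\tilde K)\leq32\,\frac{\omega_{n-1}}{\omega_n}\,\mathcal{R}_p(K)^3 .
\]
\end{theorem}

With $x=(4\omega_{n-1}/\omega_n)^{1/2}$, the last constant is $8x^2$. This is at
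most the constant $2(1+x)^3$ of \cite{Iva22}, because $4x\leq(1+x)^2$.

\begin{theorem}\label{local}
For $-n<p<0$ there are $\gamma,\delta>0$, depending only on $n$ and $p$, such
that
\[
\delta_2(\tilde K,B)\leq\gamma\log\mathcal{R}_p(K)
\]
whenever $K\in\mathcal{F}_0^n$ and $|h_{\lambda K}-1|_{C^2}\leq\delta$ for some
$\lambda>0$.
\end{theorem}

For $p=-n$ the model bodies are ellipsoids, so we use the Banach--Mazur
distance. Recall that $d_{\mathcal{BM}}(K,B)$ is the least $\lambda\geq1$ such
that a translate of $K$ lies between $E$ and $\lambda E$ for some
origin-centred ellipsoid $E$.

\begin{theorem}\label{planar}
Every $K\in\mathcal{F}_0^2$ satisfies
$d_{\mathcal{BM}}(K,B)\leq\mathcal{R}_{-2}(K)$. If $K=-K$, then
$d_{\mathcal{BM}}(K,B)\leq\sqrt{\mathcal{R}_{-2}(K)}$.
\end{theorem}

The symmetric case is due to Ivaki \cite[Cor.~4]{Iva15}. The other two planar
estimates of \cite{Iva22} follow from the first assertion, since
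$(R-1)^4\leq R-1\leq3(\sqrt R-1)$ for $1\leq R\leq2$.

\begin{theorem}\label{affine}
There are $\gamma,\delta>0$, depending only on $n$, such that
\[
d_{\mathcal{BM}}(K,B)\leq1+\gamma\log\mathcal{R}_{-n}(K)
\]
whenever $K\in\mathcal{F}_0^n$ and $|h_{\ell K}-1|_{C^2}\leq\delta$ for some
$\ell\in GL(n)$.
\end{theorem}

For $R\geq1$ and $0<\alpha\leq1$ we have $\log R\leq(R-1)^\alpha/\alpha$. Thus
Theorems~\ref{local} and~\ref{affine} imply the bounds of \cite{Iva22}, which
have $\alpha=1$ and $\alpha=\frac1{3(n+1)}$ respectively and assume in addition
$C^3$-closeness and a centring condition.

\section{Background}

Throughout, $\fint$ is the mean over $S^{n-1}$, and $t_+=\max\{t,0\}$. For
$K\in\mathcal{F}_0^n$, the volume is $\kappa_n\fint h_Kf_K$ and the surface area
is $\omega_n\fint f_K$. Hence the isoperimetric inequality
\cite[Sec.~7.2]{Sch} says that
\begin{equation}\label{iso}
V(K)=\kappa_n\quad\Longrightarrow\quad\fint h_Kf_K=1\leq\fint f_K .
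\end{equation}

Every convex body $K$ has an interior point $s(K)$, its Santal\'o point, for
which the Blaschke--Santal\'o inequality \cite[Sec.~10.5]{Sch} holds:
\begin{equation}\label{BS}
\fint h_{K-s(K)}^{-n}\leq\frac{\kappa_n}{V(K)} .
\end{equation}
The left-hand side is the volume of the polar body of $K-s(K)$ divided by
$\kappa_n$. For origin-symmetric bodies, $s(K)=0$.

The mean $\fint h_K$, which is half the mean width, is invariant under
translations of $K$. So \eqref{BS} and Jensen's inequality for $t\mapsto t^{-n}$
give Urysohn's inequality for every convex body:
\begin{equation}\label{Ury}
V(K)\leq\kappa_n\Bigl(\fint h_K\Bigr)^n .
\end{equation}

\section{Stability of the mean width}

\begin{proposition}\label{width}
Let $K$ be a convex body with $V(K)=\kappa_n$ and $\fint h_K\leq1+\varepsilon$,
where $\varepsilon\geq0$. Then $\mathcal{A}(K,B)\leq6\sqrt{n\varepsilon}$.
\end{proposition}

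\begin{proof}
Translate $K$ so that $s(K)=0$, and write $h=h_K$. For $t>0$,
\[
\frac n2(1-t)_+^2\leq t-1+\frac{t^{-n}-1}{n}.
\]
Indeed, the right-hand side is convex, vanishes together with its derivative at
$t=1$, and has second derivative $(n+1)t^{-n-2}\geq n$ on $(0,1]$. Put $t=h$ and
take the mean. By \eqref{BS}, $\frac n2\fint(1-h)_+^2\leq\varepsilon$, and
therefore
\[
\fint(1-h)_+\leq\sqrt{2\varepsilon/n}.
\]
The support function of $\operatorname{conv}(K\cup B)$ is
$\max\{h,1\}=h+(1-h)_+$. Applying \eqref{Ury} to this body, with
$\tau=\sqrt{n\varepsilon}$, we get
\[
\frac{V(K\cup B)}{\kappa_n}\leq
\Bigl(1+\varepsilon+\sqrt{2\varepsilon/n}\Bigr)^n\leq e^{\tau^2+\sqrt2\,\tau}.
\]
If $\tau\leq\frac13$, the right-hand side is at most $e^{2\tau}\leq1+3\tau$, by
convexity and $e^{2/3}<2$. Since $V(K\Delta B)=2(V(K\cup B)-\kappa_n)$, the claim
follows. If $\tau>\frac13$, then $\mathcal{A}(K,B)\leq2<6\tau$.
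\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $K=\tilde K$. Write $h=h_K$ and $f=f_K$, and let $m$ and $M$ be the
minimum and the maximum of $h^{1-p}f$. By \eqref{iso}, $hf$ is a probability
density. Jensen's inequality for this density and the function $1/h$ gives
\begin{equation}\label{jensen}
\fint h^{1-p}f=\fint h^{-p}\,hf\geq\Bigl(\fint f\Bigr)^p\geq1 .
\end{equation}
Hence $M\geq1$, and
\[
\Bigl(\fint h\Bigr)^p\leq\fint h^p\leq\frac1m\fint hf=\frac1m\leq\mathcal{R}_p(K).
\]
Now apply Proposition~\ref{width} with $\varepsilon=\mathcal{R}_p(K)^{1/p}-1$.
\end{proof}

\begin{remark}
The argument applies unchanged to any convex body with the origin in its
interior and a positive continuous curvature function.
\end{remark}

\begin{remark}
Proposition~\ref{width} is sharp up to the factor $6$. Let $K_t$ be the
origin-centred ellipsoid with semi-axes $e^t,e^{-t},1,\dots,1$. As $t\to0^+$,
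\[
\fint h_{K_t}=1+\frac{2(n+1)}{n(n+2)}\,t^2+o(t^2),\qquad
\frac{V(K_t\Delta B)}{\kappa_n}=\frac4\pi\,t+o(t).
\]
By symmetry and the Brunn--Minkowski inequality, no translation of $B$ decreases
$V(K_t\Delta B)$. We make no claim of optimality for Theorem~\ref{main} itself.
\end{remark}

\section{Stability for $p<1$}

The first proof is a shortened form of the argument in \cite{Iva22}.

\begin{proof}[Proof of Theorem~\ref{even}]
Assume $K=\tilde K$, keep the notation $h,f,m,M$, and put $R=M/m$. By \eqref{BS}
and Jensen's inequality, $\fint h^{-2}\leq1\leq\fint h^p$. Thus
$m\leq m\fint h^p\leq\fint hf=1$, so $M\leq R$. Inequality \eqref{jensen}, with
$p+1$ in place of $p$, yields
\[
1\leq\fint h^{-p}f\leq R\fint h^{-1}.
\]
Let $\rho=\max h=D(K)/2$. The first estimate follows from
\[
\fint(h-1)^2\leq\rho^2\fint(1-h^{-1})^2\leq2\rho^2(1-R^{-1}).
\]

Next, $K$ contains a segment $[-\rho e,\rho e]$ with $|e|=1$, so
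$h(u)\geq\rho|u\cdot e|$. By H\"older's inequality,
\[
R^{-3}\leq\Bigl(\fint h^{-1}\Bigr)^3
\leq\Bigl(\fint h^{-\frac12}\Bigr)^2\fint h^{-2}
\leq\frac1\rho\Bigl(\fint|u\cdot e|^{-\frac12}\Bigr)^2 .
\]
Put $c=\omega_{n-1}/\omega_n$. For $t\leq1$ the zone $\{|u\cdot e|\leq t\}$ has
normalised measure at most $2c\arcsin t\leq4ct$, and so the bound $4ct$ holds for
$t>1$ as well. Therefore
\[
\fint|u\cdot e|^{-\frac12}\leq\int_0^\infty\min\{1,4cs^{-2}\}\,ds=4\sqrt c ,
\]
which gives $\rho\leq16cR^3$.
\end{proof}

For $p=-n$ we need the standard transformation rule
\begin{equation}\label{GL}
(h_{\ell K}^{n+1}f_{\ell K})(u)
=(\det\ell)^2\,(h_K^{n+1}f_K)\bigl(\ell^Tu/|\ell^Tu|\bigr),\qquad\ell\in GL(n).
\end{equation}
It shows that $\mathcal{R}_{-n}$ is $GL(n)$-invariant and that origin-centred
ellipsoids have constant $L_{-n}$-curvature.

The local theorems follow by the usual linearisation argument. It replaces the
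{\L}ojasiewicz--Simon inequality used in \cite{Iva22} and, for $p=-n$, also
B\"or\"oczky's stability theorem for the volume product \cite{Bor}.

\begin{proof}[Proof of Theorems~\ref{local} and~\ref{affine}]
Let $-n\leq p<0$. After replacing $K$ by $\lambda K$ or $\ell K$, we have
$|h_K-1|_{C^2}\leq\delta$. Constants $C$ depend only on $n$ and $p$, and $\delta$
is small in terms of them.

Let $\mathcal{H}$ be the space of constant functions on $S^{n-1}$ if $p>-n$. If
$p=-n$, let it be the space of quadratic forms restricted to $S^{n-1}$, which is
spanned by the spherical harmonics of degrees $0$ and $2$. Let $\Pi$ be the
$L^2$-orthogonal projection onto $\mathcal{H}$. The map $q\mapsto\Pi\sqrt q$,
defined near $1$ in $\mathcal{H}$, fixes $1$ and has derivative
$\frac12\operatorname{Id}$ there. By the inverse function theorem there is
$q\in\mathcal{H}$ with $\Pi\sqrt q=\Pi h_K$ and $|\sqrt q-1|_{C^2}\leq C\delta$.
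Then $\sqrt q=h_E$ for an origin-centred ellipsoid $E$, which is a ball if
$p>-n$. In both cases $h_E^{1-p}f_E$ is constant, and $\psi=h_K-h_E$ is
orthogonal to $\mathcal{H}$.

The expression $(1-p)\log h+\log\det(\nabla^2h+h\operatorname{Id})$ is a smooth
function of $(h,\nabla^2h)$ near $(1,0)$. Its linearisation at $h=1$ is
$L=\Delta+n-p$, where $\Delta$ is the spherical Laplacian. The mean value theorem
on the segment from $h_E$ to $h_K$ shows that, for a suitable constant $c$,
\[
|L\psi-c|\leq\log\mathcal{R}_p(K)+C\delta\bigl(|\psi|+|\nabla^2\psi|\bigr)
\quad\text{on }S^{n-1}.
\]
Since $L\psi$ has mean zero, $|L\psi|_{L^n}\leq2|L\psi-c|_{L^n}$. The eigenvalues
of $-\Delta$ are $0,\,n-1,\,2n,\dots$, and $n<n-p\leq2n$. Hence
$\ker L\subseteq\mathcal{H}$. For functions orthogonal to $\ker L$, linear
elliptic theory gives $|\psi|_{W^{2,n}}\leq C|L\psi|_{L^n}$; see
\cite[Ch.~9]{GT}. Thus
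\[
|\psi|_{W^{2,n}}\leq C\log\mathcal{R}_p(K)+C\delta|\psi|_{W^{2,n}},
\]
and the last term can be absorbed. By the Sobolev embedding,
$\eta:=\max|\psi/h_E|\leq C\log\mathcal{R}_p(K)$. Also
$\eta\leq C\delta\leq\frac12$.

Now $(1-\eta)E\subseteq K\subseteq(1+\eta)E$, so
$d_{\mathcal{BM}}(K,B)\leq\frac{1+\eta}{1-\eta}\leq1+4\eta$. If $E$ is a ball,
comparing volumes gives
$\frac{1-\eta}{1+\eta}\leq h_{\tilde K}\leq\frac{1+\eta}{1-\eta}$, and hence
$\delta_2(\tilde K,B)\leq4\eta$.
\end{proof}

In the plane we compare $K$ with tangent ellipses, in the spirit of Blaschke's
rolling theorem. The tool is the classical first integral of the equation
$w^3w''=\text{const}$.

\begin{proof}[Proof of Theorem~\ref{planar}]
Put $R=\mathcal{R}_{-2}(K)$, and let $H$ be the $1$-homogeneous extension of
$h_K$ to $\mathbb{R}^2$. Let $a\geq1$ be the maximum of $H(-v)/H(v)$ over
$v\neq0$. At a maximum point, differentiation gives $DH(-v)=-a\,DH(v)$. So the
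boundary points $z=DH(v)$ and $-az$ have parallel tangents. Apply a linear map
that sends $z$ to $(1,0)$ and makes these tangents vertical. By \eqref{GL}, a
further vertical stretch ensures $1\leq h_K^3f_K\leq R$.

Let $w(s)=H(\pm1,s)$ and $b=w(0)$. Then $b=1$ for the sign $+$ and $b=a$ for the
sign $-$, and in both cases $w'(0)=0$. Moreover, $w^3w''$ is the value of
$h_K^3f_K$ in the direction $(\pm1,s)$, so $w^{-3}\leq w''\leq Rw^{-3}$. For $s>0$
we have $w'>0$. Multiplying by $2w'$ and integrating, we obtain
\[
b^{-2}-w^{-2}\leq(w')^2\leq R\,(b^{-2}-w^{-2}),
\]
that is, $1/b\leq(\sqrt{w^2-b^2}\,)'\leq\sqrt R/b$. Integrate once more and argue
in the same way for $w(-s)$. By homogeneity and continuity,
\[
b^2x^2+b^{-2}y^2\leq H(x,y)^2\leq b^2x^2+Rb^{-2}y^2,
\]
with $b=1$ for $x\geq0$ and $b=a$ for $x\leq0$. At $(0,1)$ both versions hold,
whence $a^2\leq R$. On all of $\mathbb{R}^2$ they imply
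\[
x^2+a^{-2}y^2\leq H(x,y)^2\leq a^2R\,(x^2+a^{-2}y^2).
\]
Therefore $d_{\mathcal{BM}}(K,B)\leq a\sqrt R\leq R$. If $K=-K$, then $a=1$.
\end{proof}

\end{document}
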